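# Minimax rates for common subspaces of sparse multiple networks and weak low-rank matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $m$ noisy low-rank matrices. The column space of each signal consists of a common subspace and an individual subspace of dimension $s\ge1$. Averaging separate estimates requires every matrix to be informative by itself, while pooling the matrices confuses individual directions with common ones. We determine the minimax error for the common subspace, up to constant factors, at every signal strength and for $m$ up to a power of the dimension. For networks with degrees of order $\Delta\le1$ the error is
$$\min\{(m\Delta^{L})^{-1/2},\ (m\Delta^2)^{-1/4},\ 1\},$$
where $L=s+1$ for undirected and $L=2s+2$ for directed graphs. Consistent estimation is thus possible if and only if $m\Delta^2\to\infty$, even when no individual subspace can be estimated. A polynomial-time algorithm attains the rate. We prove the corresponding result for the Gaussian model of joint and individual variation, and we show that a second obstruction appears when $m$ exceeds a larger power of the dimension.

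## 1 Introduction

Separating shared from source-specific structure is a basic task in multiple network inference (Arroyo et al., 2021; MacDonald et al., 2022) and in integrative data analysis (Lock et al., 2013; Feng et al., 2018). In a standard formulation one observes independent $n\times p$ matrices $A_1,\dots,A_m$ with means $P_1,\dots,P_m$ of rank $d=d_0+s$. The column space of $P_i$ has an orthonormal basis $[U_c\mid U_s^{(i)}]$, and the target is the span of the $n\times d_0$ matrix $U_c$. Let $\Pi_i$ be the projection onto the column space of $P_i$, and put $\Pi_c=U_cU_c^\top$ and $\bar\Pi=m^{-1}\sum_i\Pi_i$. Identifiability is ensured by
$$\Pi_iU_c=U_c\ \text{ for all } i,\qquad \|\bar\Pi-\Pi_c\|\le1-\theta. \tag{1.1}$$

Zheng and Tang (2022) contrast two approaches. The *estimate-then-aggregate* approach averages estimates of the $\Pi_i$. It tolerates individual subspaces, but their guarantees need degrees of order at least $\log n$ in every network. The *aggregate-then-estimate* approach uses a debiased version of $\sum_iA_iA_i^\top$. It tolerates very sparse networks, but individual subspaces can make it inconsistent even without noise. It is natural to ask whether the common subspace can be recovered when both difficulties are present, and how accurately.

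We answer this question in three settings. Each is described by two noise levels $v$ and $w$.

| Setting | $v$ | $w$ |
|---|---|---|
| Undirected networks, degree scale $\Delta$ | $\Delta^{-1}$ | $v(1+v)$ |
| Directed networks, degree scale $\Delta$ | $\Delta^{-1}+\Delta^{-2}$ | $v$ |
| Gaussian noise, singular values of order $\lambda$ | $n/\lambda^2+np/\lambda^4$ | $v$ |

A single matrix determines its column space consistently only if $v\to0$. We show that the minimax error for the common subspace has order
$$\psi=\min\Bigl\{\phi,\ \Bigl(\frac wm\Bigr)^{1/4},\ 1\Bigr\},\qquad\text{where}\quad \phi=\Bigl(\frac{v(1+v)^s}{m}\Bigr)^{1/2}. \tag{1.2}$$
The lower bound holds for all $m$. The upper bound holds for every $v$ when $m\le n^{1/(2d)}$, and in the larger ranges given below.

The estimator rests on one observation. Although $\Pi_i$ cannot be estimated, its compression $W^\top\Pi_iW$ to a given low-dimensional subspace can be. We therefore use pooling only to produce a search space, and let the separate matrices identify the common directions within it. The quality of a search space with orthonormal basis $W$ is measured by
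$$\omega(W)=\|(I-WW^\top)\bar\Pi(I-WW^\top)\|\le 1.$$
The next theorem is the general result behind the polynomial-time upper bounds.

**Theorem 1.** *Let $M_1,\dots,M_m$ be symmetric $n\times n$ matrices of rank $d$. Suppose that their nonzero eigenvalues have modulus in $[\kappa^{-2},\kappa^2]$ and that their column spaces satisfy (1.1). Let $X_{i,l}$, $i\le m$, $l\le17d$, be independent random matrices such that, for all unit vectors $x,y$,*
$$\|\mathbb EX_{i,l}-M_i\|\lesssim n^{-1/2},\qquad \operatorname{Var}(y^\top X_{i,l}x)\lesssim v/n. \tag{1.3}$$
*Fix $W_0\in\mathcal O_{n\times k}$ with $k\ge d_0$, and put $\omega=\omega(W_0)$ and $\zeta=(1+v)^dn^{-1/2}$. Then the output of Algorithm 1 satisfies*
$$\mathbb E\|\hat U_c\hat U_c^\top-\Pi_c\|_F^2\lesssim\min\{\omega,\ \phi^2+\omega^4+\omega\zeta\}+k^2\zeta^2 .$$

Section 2 gives the algorithm and the results for networks. Section 3 treats Gaussian noise, and Section 4 describes what remains open. All proofs are in the supplementary material.

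### 1.1 Notation

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $M^\dagger$ for the pseudoinverse, and $\circ$ for the entrywise product. The set $\mathcal O_{n\times k}$ consists of the $n\times k$ matrices with orthonormal columns. For $V\in\mathcal O_{n\times d_0}$ the loss is $\ell(V)=\|VV^\top-\Pi_c\|_F$. We use the standard facts
$$\ell(V)^2=2\operatorname{tr}V^\top(I-\Pi_c)V,\qquad \min_{O\text{ orthogonal}}\|V-V'O\|_F\le\|VV^\top-V'V'^\top\|_F .$$
The constants $c,C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d,\kappa,\theta$. In Theorem 1 they also depend on the constants in (1.3).

## 2 Multiple Networks with Common and Individual Subspaces

We use the common and individual subspaces independent edge (COISIE) model of Zheng and Tang (2022), with independent layers and no lower bound on the degrees.

**Definition 1.** Let $0<\rho\le1$ and $\Delta=n\rho$. The parameter space consists of all $P_1,\dots,P_m\in[0,\rho]^{n\times n}$ that have rank $d$, have nonzero singular values at least $\Delta/\kappa$, and satisfy (1.1) for some $U_c\in\mathcal O_{n\times d_0}$. In the directed model the entries of $A_1,\dots,A_m$ are independent Bernoulli variables with $\mathbb EA_i=P_i$. In the undirected model all matrices are symmetric, and the entries on and above the diagonals are independent. The minimax risk is
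$$\mathcal R=\inf_{\hat U_c}\ \sup_{P_1,\dots,P_m}\ \mathbb E\,\ell(\hat U_c),$$
where randomized estimators are allowed.

The common directions need not be singular vectors of any $P_i$, and the individual subspaces need not be mutually orthogonal.

Splitting the edges at random produces matrices $X_{i,l}$ as in (1.3); see Lemma A.3. To *draw powers up to order $r$* means to take $r$ unused matrices $X_1,\dots,X_r$ from layer $i$ and to set $Y_{i,0}=I$ and $Y_{i,j}=X_j\cdots X_1$. Thus $Y_{i,j}$ estimates $M_i^j$. For a polynomial $q(t)=\sum_jq_jt^j$ write $q[Y_i]=\sum_jq_jY_{i,j}$. Fix a sufficiently large constant $C_*=C_*(d,\kappa)$. Let $\mathcal Q$ be the set of polynomials of degree at most $d$ with $q(0)=1$ and coefficients in $[-C_*,C_*]$.

**Algorithm 1** (Estimation of the common subspace).

*Select$(W)$:*

1. In each layer draw powers up to order $2d$. Choose $\hat q_i\in\mathcal Q$ to minimize $\operatorname{tr}W^\top (q^2)[Y_i]W$.
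2. Let $\hat Q$ be the symmetric part of $m^{-1}\sum_iW^\top(\hat q_i^2)[Y_i]W$. Return $W$ times the eigenvectors for the $d_0$ smallest eigenvalues of $\hat Q$.

*Predict$(V)$:*

1. In each layer draw powers up to order $2s+2$. With $C_0=-I$, minimize $\sum_{j,l=0}^{s+1}\operatorname{tr}(C_j^\top V^\top Y_{i,j+l}VC_l)$ over $d_0\times d_0$ matrices $C_1,\dots,C_{s+1}$ with entries in $[-C_*,C_*]$. Call the minimizers $\hat C_{i,j}$.
2. Draw new powers $Y'_{i,j}$ up to order $s+1$. Return $T=m^{-1}\sum_i\sum_{j=1}^{s+1}Y'_{i,j}V\hat C_{i,j}$.

*Main routine:* Set $V_0=\text{Select}(W_0)$. For $t=1,2,3$, let $W_t$ be an orthonormal basis for the span of $W_0$ and $\text{Predict}(V_{t-1})$, and set $V_t=\text{Select}(W_t)$. Output $\hat U_c=V_3$.

Each minimization is a quadratic problem over a box of bounded dimension, so the algorithm runs in polynomial time.

### 2.1 Theoretical results

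**Assumption 1.** We have $s\ge1$, $m\ge2$ and $0<\theta\le1/4$. Both $\kappa$ and $n$ exceed sufficiently large constants depending on $d$.

The conditions on $\theta$ and $\kappa$ serve only to make the parameter space large enough for the lower bound. The upper bound uses the growth condition
$$m\le n^{1/3},\qquad m\,(\min\{m,v\})^{d-1}\le n^{1/2}. \tag{2.1}$$
If $m\le n^{1/(2d)}$, then (2.1) holds at every noise level.

**Theorem 2.** *Consider either network model under Assumption 1.*

*(a) If $d_0\ge2$, then $\mathcal R\gtrsim\psi$.*

*(b) If (2.1) holds, a randomized polynomial-time estimator that uses $d_0,s,\kappa,\rho$ has risk $\lesssim\psi$ throughout the parameter space.*

*Let $L=s+1$ in the undirected model and $L=2s+2$ in the directed model. When $d_0\ge2$ and (2.1) holds, it follows that*
$$
\mathcal R\asymp
\begin{cases}
(m\Delta)^{-1/2}, & \Delta\ge1,\\
(m\Delta^{L})^{-1/2}, & \Delta\le1,\ \ m\ge\Delta^{2-2L},\\
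(m\Delta^{2})^{-1/4}, & \Delta\le1,\ \ \Delta^{-2}\le m\le\Delta^{2-2L},\\
1, & \Delta\le1,\ \ m\le\Delta^{-2}.
\end{cases}
$$
*In particular, under these conditions, $\mathcal R\to0$ if and only if $m\Delta^2\to\infty$.*

The lower bound requires $d_0\ge2$ because it spends one common direction on keeping the edge probabilities nonnegative.

**Remark 1.** For $\Delta\gtrsim1$, individual subspaces change the risk by only a constant factor. For $\Delta\to0$, the consistency threshold does not depend on $s$, but the accuracy does. The error first decreases like $m^{-1/4}$. It eventually decreases like $m^{-1/2}$, with a prefactor that is exponential in $s$.

**Remark 2.** The exponent $L$ is the length of a hidden path. Let $f_0$ be known, let $z$ be unknown and shared, and let the other vectors below be drawn afresh in each layer. The matrix
$$(f_0-f_1)g_0^\top+\dots+(f_{s-1}-f_s)g_{s-1}^\top+(f_s+\epsilon z)g_s^\top$$
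has $f_0+\epsilon z$ in its column space. Learning the sign of $z$ requires following the chain $f_0,g_0,f_1,\dots,f_s,g_s,z$, which has $2s+2$ links. Along this chain each coordinate of $z$ receives information of order $m\epsilon^2\Delta^{2s+2}$. Different coordinates can pool their information only when $m\epsilon^4\Delta^2\gtrsim1$. These two quantities give the two terms in (1.2).

Some restriction on $m$ is needed in Theorem 2(b), as the next result shows.

**Proposition 1.** *Under the hypotheses of Theorem 2(a), and under Assumption 1 in the Gaussian model of Section 3, we have $\mathcal R\gtrsim\min\{1,\phi/\sqrt n\}$.*

For sparse networks this says that consistency also requires $mn\Delta^L\to\infty$. Take $v=(mn)^{1/(s+1)}$, so that $\mathcal R\asymp1$. In the directed and Gaussian models we nevertheless have $\psi\to0$ when $m/n^{1/s}\to\infty$. The same happens in the undirected model when $s\ge2$ and $m/n^{2/(s-1)}\to\infty$. Thus, for fixed $d_0$, the exponent in $m\le n^{1/(2d)}$ has the correct order in $d$.

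### 2.2 Related works

The closest result is that of Zheng and Tang (2022). For $\Delta\ge C\log n$ they bound the error by $(m\Delta)^{-1/2}$ plus a term of order at least $\Delta^{-1}$, and they prove row-wise normal approximations. MacDonald et al. (2022) and Tian et al. (2026) study related latent space models and estimate both components. Theorem 2 covers regimes in which the individual components cannot be estimated.

Without individual subspaces, Lei and Lin (2023) prove consistency in multilayer block models when $m^{1/2}\Delta/\log^{1/2}(m+n)\to\infty$. Their assumptions allow rank-deficient layers, whereas ours do not. For well-conditioned layers, Theorem 2 reaches the same threshold with no logarithm and with individual subspaces present. Lei et al. (2024) give evidence that the $m^{1/2}$ scaling is a computational barrier when $s=0$, the statistical threshold being linear in $m$. Agterberg (2026) finds a similar gap under Wigner noise. By Theorem 2, a single individual direction makes the $m^{1/2}$ scaling necessary for every estimator.

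Several of our tools are established ones. Select and Predict adapt the Rayleigh–Ritz and minimal residual principles (Saad, 2011) to estimated moments. Kong and Valiant (2017) use unbiased moments where empirical eigenvalues are inconsistent. Edge splitting and degree trimming are standard for sparse graphs (Chin et al., 2015; Le et al., 2017). The lower bound uses the information-percolation method of Abbe and Boix-Adserà (2020) and Polyanskiy and Wu (2020).

## 3 Integrative Data Analysis

In the Gaussian model of joint and individual variation (JIVE), the entries of the $n\times p$ matrices $A_i-P_i$ are independent standard normal variables. We take $p\ge n$. The parameter space consists of all $P_1,\dots,P_m$ of rank $d$ that satisfy (1.1) and have nonzero singular values in $[\lambda,\kappa\lambda]$. The risk $\mathcal R$ is defined as before, and $v=w=n/\lambda^2+np/\lambda^4$.

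**Theorem 3.** *Suppose that Assumption 1 holds and $d_0\ge1$.*

*(a) We have $\mathcal R\gtrsim\psi$.*

*(b) If (2.1) holds, a randomized polynomial-time estimator that uses $d_0,s,\kappa,\lambda$ has risk $\lesssim\psi$.*

*(c) If $1+v\le n^{1/(6d)}$, then $\mathcal R\asymp\psi$ for every $m\ge2$. For arbitrary $v$, the same holds for every $m\ge v(1+v)^{2s}$.*

*(d) Let $s=1$ and $n\to\infty$, with no growth condition on $m$. Then $\mathcal R\to0$ if and only if $v/m\to0$ and $v^2/(mn)\to0$.*

For square matrices the threshold in (d) is $\lambda\asymp\max\{n^{1/2}m^{-1/4},\,n^{3/8}m^{-1/8}\}$. Parts (c) and (d) use a second estimator, for which we make no claim about running time.

### 3.1 Related works

Yang and Ma (2025) analyze the estimate-then-aggregate method for small $v$. With our parameters held fixed, their upper bound is $(v/m)^{1/2}$ plus a term that does not decrease with $m$, up to logarithms. Their minimax lower bound has order $(v/m)^{1/2}$, and they ask whether the additional error is intrinsic. Li and Lyu (2025) show that it depends on the geometry of the signals. Theorem 3 identifies the intrinsic cost for well-conditioned signals. There is no error floor, but for large $m$ the risk exceeds $(v/m)^{1/2}$ by the factor $(1+v)^{s/2}$.

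Song et al. (2026) obtain the minimax rate for $m=2$ and small $v$, including its dependence on $\theta$, which we do not track. Their lower bound already randomizes an individual direction to hide first-order information. Ma and Ma (2026) study the case in which the common directions are singular vectors of each signal.

## 4 Discussion

Under (2.1), the rate (1.2) describes the statistical difficulty of the problem and is attained efficiently. Three questions remain. First, outside the ranges of Theorems 2 and 3 we do not know the minimax rate, and Proposition 1 shows that it can differ from (1.2). Second, our constants depend on $d,\kappa,\theta$, and sample splitting makes them large. We have not evaluated the estimator numerically. Third, it would be useful to extend the row-wise limit theorems of Zheng and Tang (2022) to the sparse regime in which $\psi=\phi$.

---

# Supplementary Material

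## A Proofs of Main Results

The lemmas stated in this section are proved in Section B. We repeatedly use the following consequence of (1.1):
$$\theta(I-\Pi_c)\preceq I-\bar\Pi\preceq I-\Pi_c. \tag{A.1}$$
For $W\in\mathcal O_{n\times k}$ with $k\ge d_0$, put $\delta(W)=\|(I-WW^\top)U_c\|_F$. Let $V_W$ be an orthonormal basis of a $d_0$-dimensional subspace of $\operatorname{col}(W)$ that contains $\operatorname{col}(WW^\top U_c)$. Since $\Pi_c\preceq\bar\Pi$,
$$\ell(V_W)^2=2\delta(W)^2\le2d_0\,\omega(W). \tag{A.2}$$

### A.1 Proof of Theorem 1

**Lemma A.1.** *Let $X_1,\dots,X_j$, $j\le2d$, be independent $n\times n$ matrices with $\|\mathbb EX_l\|\lesssim1$ and $\operatorname{Var}(y^\top X_lx)\lesssim v/n$ for all unit $x,y$. Then $\operatorname{Var}(y^\top X_j\cdots X_1x)\lesssim v(1+v)^{j-1}/n$ for all unit $x,y$.*

**Lemma A.2.** *For each $i$ and each orthonormal basis $U$ of the common subspace, there are matrices $C_1,\dots,C_{s+1}$, with norms bounded in terms of $d$ and $\kappa$, such that $U=\sum_{j=1}^{s+1}M_i^jUC_j$.*

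Lemma A.1 and (1.3) give, for unit $x,y$ and $j\le2d$,
$$\|\mathbb EY_{i,j}-M_i^j\|\lesssim n^{-1/2},\qquad \mathbb E|y^\top(Y_{i,j}-M_i^j)x|^2\lesssim\zeta^2. \tag{A.3}$$
Each call in Algorithm 1 uses new matrices, so we may condition on its input.

**The Select step.** Let $W$ have at most $2k$ columns. Put $E_{ij}=W^\top(Y_{i,j}-M_i^j)W$ and $\xi_i=\sum_{j\le2d}(\|E_{ij}\|_F+|\operatorname{tr}E_{ij}|)$. By (A.3), $\mathbb E\xi_i^2\lesssim k^2\zeta^2$.

Every $q\in\mathcal Q$ satisfies $q(M_i)^2\succeq I-\Pi_i$, because $q(0)=1$. Equality holds for $q(t)=\prod_a(1-t/\mu_a)$, where the $\mu_a$ are the nonzero eigenvalues of $M_i$. This polynomial belongs to $\mathcal Q$. Hence
$$W^\top\{\hat q_i(M_i)^2-(I-\Pi_i)\}W$$
is positive semidefinite and, by the choice of $\hat q_i$, has trace $O(\xi_i)$. Its norm is therefore $O(\xi_i)$. With $Q=W^\top(I-\bar\Pi)W$ we obtain $\mathbb E\|\hat Q-Q\|^2\lesssim k^2\zeta^2$.

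By (A.1) and (A.2), the $d_0$ smallest eigenvalues of $Q$ sum to at most $\delta(W)^2$. The corresponding subspace $V_*$ of $\operatorname{col}(W)$ thus satisfies $\theta\ell(V_*)^2\le2\delta(W)^2$. By interlacing, all other eigenvalues of $Q$ are at least $\theta$. If $\delta(W)^2\le\theta/2$, the Davis–Kahan theorem gives
$$\mathbb E\,\ell(\text{Select}(W))^2\lesssim\delta(W)^2+k^2\zeta^2. \tag{A.4}$$
Otherwise (A.4) holds because the loss is bounded.

**The Predict step.** Choose a basis $U$ of the common subspace with $\|V-U\|_F\le\ell(V)$. Let $R_i(C)=\sum_{j=0}^{s+1}M_i^jVC_j$. By (A.3), the objective in Predict differs from $\|R_i(C)\|_F^2$, uniformly over feasible $C$, by at most a random variable of mean $O(\zeta)$. The coefficients of Lemma A.2 are feasible and give $\|R_i(C)\|_F\lesssim\ell(V)$. Therefore the matrices
$$D_i=\sum_{j=1}^{s+1}M_i^jV\hat C_{i,j}-U=R_i(\hat C_i)+V-U$$
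satisfy $\mathbb E\|D_i\|_F^2\lesssim\ell(V)^2+\zeta$.

The first expression for $D_i$ shows that $D_i=\Pi_iD_i$. Put $P_\perp=I-W_0W_0^\top$. For $\|Z\|_F=1$, the Cauchy–Schwarz inequality gives
$$\Bigl\langle Z,\frac1m\sum_iP_\perp D_i\Bigr\rangle^2\le\Bigl(\frac1m\sum_i\|\Pi_iP_\perp Z\|_F^2\Bigr)\Bigl(\frac1m\sum_i\|D_i\|_F^2\Bigr)\le\frac\omega m\sum_i\|D_i\|_F^2 .$$
Given the $\hat C_{i,j}$, the summands of $T$ are independent across layers. Summing the variance bound of Lemma A.1 over the $nd_0$ entries, and using (A.3) for the bias, we get
$$\mathbb E\Bigl\|T-U-\frac1m\sum_iD_i\Bigr\|_F^2\lesssim\phi^2+\frac1n .$$
If $W$ spans $W_0$ and $T$, then $\delta(W)\le\|P_\perp(T-U)\|_F$. Consequently
$$\mathbb E\,\delta(W)^2\lesssim\omega\{\ell(V)^2+\zeta\}+\phi^2+\zeta^2. \tag{A.5}$$

**Conclusion.** Let $a_t=\mathbb E\ell(V_t)^2$. The span of every $W_t$ contains $W_0$, so (A.2) and (A.4) give $a_t\lesssim\omega+k^2\zeta^2$. Equations (A.4) and (A.5) give
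$$a_{t+1}\lesssim\omega a_t+\omega\zeta+\phi^2+k^2\zeta^2 .$$
Since $\omega\le1$, three iterations yield $a_3\lesssim\omega^4+\omega\zeta+\phi^2+k^2\zeta^2$. ∎

### A.2 Proof of Theorems 2(b) and 3(b)

We split each matrix into $K=34d+2$ parts $Z_{i,1},\dots,Z_{i,K}$.

*Networks.* Independently in each layer, give every unordered pair of distinct vertices a uniform label in $\{1,\dots,K\}$ and a uniform orientation. Let $\Omega_{i,l}(a,b)=1$ if the pair has label $l$ and orientation $(a,b)$, and let it be zero otherwise. Put $Z_{i,l}=(2K/\Delta)\,\Omega_{i,l}\circ A_i$. Given the masks $\Omega_{i,l}$, all entries of all these matrices are independent.

*Gaussian model.* Generate independent standard Gaussian matrices $G_{i,1},\dots,G_{i,K}$, with average $\bar G_i$. Put $Z_{i,l}=\{A_i+\sqrt K(G_{i,l}-\bar G_i)\}/\lambda$. These matrices are independent, with mean $P_i/\lambda$ and independent Gaussian entries of variance $K/\lambda^2$.

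In the undirected model set $X_{i,l}=Z_{i,l}$ and $M_i=P_i/\Delta$. In the other two models set $X_{i,l}=Z_{i,2l-1}Z_{i,2l}^\top$, with $M_i=P_iP_i^\top/\Delta^2$ or $M_i=P_iP_i^\top/\lambda^2$.

**Lemma A.3.** *In the network models, outside an event for the masks of probability $O(me^{-n})$, we have $\|2K\,\Omega_{i,l}\circ P_i-P_i\|\lesssim\Delta n^{-1/2}$ for all $i,l$, and (1.3) holds conditionally on the masks. In the Gaussian model (1.3) holds. Moreover, in that model $\mathbb EX_{i,l}=M_i$, $\mathbb E\|X_{i,l}-M_i\|^2\lesssim v$, and $\operatorname{Var}\operatorname{tr}(X_{i,l}B)\lesssim(v/n)\|B\|_F^2$ for fixed $B$.*

For networks, the next lemma is conditional on masks outside the exceptional event.

**Lemma A.4.** *From the last two parts one can compute in polynomial time a symmetric matrix $\hat S$ with the following property. For $d_0\le k\le n$, its $k$ leading eigenvectors $W_0$ satisfy $\mathbb E\,\omega(W_0)^2\lesssim k^{-2}+v/m$ in the Gaussian model, and $\mathbb E\,\omega(W_0)^2\lesssim k^{-2}+(1+w)/m$ in the network models with $m\le n^{1/3}$.*

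**Lemma A.5.** *If $v\le1/m$, then in each model a polynomial-time estimator has risk $\lesssim(v/m)^{1/2}$.*

Since $s\ge1$, we have $\phi^2\ge w/m$. If $w\ge m$, then $\psi=1$ and any estimator suffices. If $v\le1$, then $\psi\asymp(v/m)^{1/2}$, so Lemma A.5 settles the case $v\le1/m$.

Now assume $1/m<v\le w<m$. Put $\eta=\{(1+w)/m\}^{1/2}$ and $k=d_0+\lceil1/\eta\rceil$. Run Algorithm 1 with the matrix $W_0$ of Lemma A.4. It is independent of the $X_{i,l}$ and satisfies $\mathbb E\omega^2\lesssim\eta^2$. Apply Theorem 1 given $W_0$, take square roots, and average over $W_0$. This gives
$$\mathbb E\,\ell(\hat U_c)\lesssim\min\{\eta^{1/2},\ \phi+\eta^2\}+(\eta\zeta)^{1/2}+\zeta/\eta. \tag{A.6}$$

If $v\le1$, then $\eta^2\asymp1/m\lesssim\psi\asymp\phi$. Also $\zeta\lesssim n^{-1/2}\lesssim\eta^3$ by (2.1). Thus (A.6) is $O(\psi)$.

If $v>1$, then $\eta\asymp(w/m)^{1/2}\le\psi$. Also $\zeta\lesssim v^dn^{-1/2}\le v/m\le\eta^2$ by (2.1). Again (A.6) is $O(\psi)$.

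In both cases $\psi\gtrsim1/m$, so the exceptional event for the masks is negligible. ∎

### A.3 Proof of Theorems 2(a) and 3(a) and Proposition 1

The next lemma is a form of the information-percolation inequality of Abbe and Boix-Adserà (2020) and Polyanskiy and Wu (2020).

**Lemma A.6.** *Place signs, called spins, on the vertices of a finite multigraph. Some spins are frozen at $+1$ and the others are independent and uniform. Given the spins, observe independent variables $Y_e$, where $Y_e$ has density $r_{e,+}$ or $r_{e,-}$ according to the product of the spins at the ends of $e$. Open each edge independently with probability*
$$\pi_e=\min\Bigl\{1,\int\frac{(r_{e,+}-r_{e,-})^2}{r_{e,+}+r_{e,-}}\Bigr\}.$$
*Then, for every spin $x$, $\mathbb E[\mathbb E(x\mid Y)^2]$ is at most the probability that an open path joins $x$ to a frozen spin.*

**The prior.** We call the directed and Gaussian models *rectangular*. Let $n_0=\lfloor n/(2d+2)\rfloor$. Choose disjoint blocks of rows, numbered $0,\dots,d$, each consisting of $n_0$ pairs. Spins $x_1,\dots,x_{n_0}$ on a block define the unit vector that equals $(x_a,-x_a)/\sqrt{2n_0}$ on the $a$th pair and vanishes off the block. In the rectangular models form column blocks in the same way, with $p$ in place of $n$. All such vectors are orthogonal to the all-ones vector $\mathbf 1$.

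Let $f_0$ have frozen spins on block $0$. Let $z$ have uniform spins $x_1,\dots,x_{n_0}$ on block $s+1$, shared by all layers. Independently in each layer, draw $f_1,\dots,f_s$ with uniform spins on row blocks $1,\dots,s$. In the rectangular models also draw $g_0,\dots,g_s$ on column blocks $0,\dots,s$. Let $0<\epsilon\le c$, where $c$ is a small constant.

In the rectangular models set
$$N_i=\sum_{j=0}^{s-1}(f_j-f_{j+1})g_j^\top+(f_s+\epsilon z)g_s^\top .$$

For the undirected model let $h=(1,\dots,1,0)^\top$, indexed by $0,\dots,s$, and put $h_{-1}=0$. Let $J$ be symmetric and tridiagonal, with
$$J_{j,j+1}=1,\qquad J_{jj}=-h_{j-1}-h_{j+1}\quad(j<s),\qquad J_{ss}=0 .$$
Then $Jh=e_s$ and $h^\top Jh=0$. The matrix $J$ is invertible. Indeed, $Jy=0$ gives $y_s=h^\top Jy=0$, and the tridiagonal recursion then gives $y=0$. With $F=[f_0\mid\dots\mid f_s]$ set
$$N_i=(F+\epsilon zh^\top)J(F+\epsilon zh^\top)^\top=FJF^\top+\epsilon(f_sz^\top+zf_s^\top).$$

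In both constructions $N_i$ has rank $s+1$, and its nonzero singular values lie between positive constants depending on $d$. Its column space contains $f_0+\epsilon z$. The projection onto that space is within $O(\epsilon)$ of $\sum_{j=0}^sf_jf_j^\top$.

Let $N_*$ be a sum of matrices $fg^\top$ formed from frozen vectors on distinct row and column blocks numbered above $s+1$, with $g=f$ for networks. Use $d_0-2$ terms for networks and $d_0-1$ terms in the Gaussian model. Define, respectively,
$$P_i=\frac\rho2\{\mathbf 1\mathbf 1^\top+n_0(N_i+N_*)\},\qquad P_i=C_d\lambda(N_i+N_*),$$
where $C_d$ is a large constant. For networks the entries of $n_0(N_i+N_*)$ lie in $[-1,1]$. The constraints on entries, rank and singular values therefore hold for large $\kappa$. The common subspace is spanned by $f_0+\epsilon z$, the columns of $N_*$, and, for networks, $\mathbf 1$.

It remains to check (1.1). Restoring the layer index,
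$$\|\bar\Pi-\Pi_c\|\le\max_{1\le j\le s}\Bigl\|\frac1m\sum_if_j^{(i)}f_j^{(i)\top}\Bigr\|_F+O(\epsilon).$$
Each squared Frobenius norm equals $1/m$ plus a nonnegative variable of mean at most $1/n_0$. Since $m\ge2$, the right side is at most $3/4$ outside an event of probability $O(1/n)$.

**Reduction to percolation.** Suppose that $\mathbb E[\mathbb E(x_a\mid A_1,\dots,A_m)^2]\le1/4$ for all $a$. Then any guess for $x_a$ is wrong with probability at least $1/4$.

Given an estimator $\hat U_c$, guess $x_a$ by the sign of the first coordinate of the corresponding pair in $\hat U_c\hat U_c^\top f_0$. Let $\beta$ be the fraction of wrong guesses. Since $\Pi_cf_0=(f_0+\epsilon z)/(1+\epsilon^2)$, we have $\ell(\hat U_c)\ge\epsilon(\beta/8)^{1/2}\ge\epsilon\beta/3$. Discarding the event on which (1.1) fails gives
$$\mathcal R\ge\frac\epsilon3\Bigl\{\frac14-O(1/n)\Bigr\}\gtrsim\epsilon .$$

Each informative matrix entry depends on a product of two spins, and we regard it as an edge. Put $\varrho=\rho$ for networks and $\varrho=\lambda^2/(np)$ in the Gaussian model. The integral in Lemma A.6 is at most $2\rho t^2$ for Bernoulli means $\rho(1\pm t)/2$, and at most $2t^2$ for $\mathcal N(\pm t,1)$. Hence $\pi_e\lesssim\varrho$ for all edges, and $\pi_e\lesssim\varrho\epsilon^2$ for edges at a spin of $z$. The frozen spins of $N_*$ are not adjacent to any other spins. It therefore suffices to show that $x_a$ is joined to block $0$ with probability at most $1/4$.

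Take $\epsilon=c\psi$, and let $v_0$ be a large constant. In the rectangular models note that $v=(p\varrho)^{-1}+(np\varrho^2)^{-1}$.

**The case $v\le v_0$.** In the undirected model, $x_a$ has an open edge with probability $O(mn\varrho\epsilon^2)$. In the rectangular models, the path must begin with an edge to a column spin that has a second open edge. This has probability $O(mp\varrho\epsilon^2\min\{1,n\varrho\})$. Both bounds are $O(m\epsilon^2/v)=O(c^2)$.

**The case $v>v_0$.** Call one edge a *move* in the undirected model. In the rectangular models, a move is a pair of edges leading from a row spin through a column spin to a row spin. A move changes the block number by at most one. The weight of a path is the product of its $\pi_e$.

Put $\mu=Cn\varrho$ in the undirected model and $\mu=Cnp\varrho^2$ otherwise. In the latter case $p\ge n$ and $v\ge2$ imply $(np\varrho^2)^{-1}\ge v/2$. In all cases $\mu\lesssim1/v$, so $\mu\le1/2$ when $v_0$ is large. Call the row spins in blocks $0,\dots,s$ *inner*. The total weight of the moves from one given spin is bounded as follows.

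| From | To inner spins | To spins of $z$ |
|---|---|---|
| an unfrozen inner spin | $\mu$ | $\mu\epsilon^2$ |
| a spin of $z$ | $m\mu\epsilon^2$ | $m\mu\epsilon^4$ (rectangular), $0$ (undirected) |

The factor $m$ occurs only in the second row because an unfrozen inner spin belongs to one layer.

Stop a path when it first reaches block $0$, and cut it at its visits to spins of $z$. It then consists of excursions between spins of $z$, followed by a final segment. The excursions from a given spin have total weight at most $2m\mu^2\epsilon^4$ in the undirected model and $2m\mu\epsilon^4$ otherwise. Both are $O(m\epsilon^4/w)=O(c^4)$. The final segment has at least $s+1$ moves, so its total weight is at most
$$m\mu\epsilon^2\sum_{t\ge s}\mu^t\le2m\mu^{s+1}\epsilon^2\lesssim\epsilon^2/\phi^2. \tag{A.7}$$
Summing over the number of excursions bounds the connection probability by $O(c^2)/\{1-O(c^4)\}$. This is below $1/4$ for small $c$, which proves Theorems 2(a) and 3(a).

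**Proof of Proposition 1.** If $v\le v_0$, then $\psi\asymp\phi$ and the claim follows from the bound just proved. Otherwise modify the prior so that $x_1=\dots=x_{n_0}$ is a single uniform spin. A self-avoiding path from this spin has no excursions. Its total weight is at most $n_0$ times the bound (A.7). The same reduction now applies with $\epsilon=c\min\{1,\phi/\sqrt n\}$. ∎

### A.4 Proof of Theorem 3(c) and (d)

**Lemma A.7.** *In the Gaussian model, for each fixed $W\in\mathcal O_{n\times k}$ with $k\ge d_0$, there is an estimator $\hat V$ based on the $X_{i,l}$ with $l\le s+1$ such that*
$$\mathbb E\,\ell(\hat V)\lesssim\delta(W)+\phi\{(1+v)^{-1/2}+(k/n)^{1/2}\}.$$

Taking $W=I$ gives $\mathcal R\lesssim\phi$. If $m\ge v(1+v)^{2s}$, then $\psi=\phi$. If instead $m<v(1+v)^{2s}\le(1+v)^{2d-1}$ and $1+v\le n^{1/(6d)}$, then (2.1) holds and part (b) applies. This proves (c).

For (d), necessity follows from part (a) and Proposition 1. For sufficiency, take $W=W_0$ from Lemma A.4. Since $s=1$, Lemma A.7 and (A.2) give
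$$\mathcal R\lesssim k^{-1/2}+(v/m)^{1/4}+(v/m)^{1/2}+\{kv(1+v)/(mn)\}^{1/2}.$$
This tends to zero if $k\to\infty$ slowly enough. ∎

## B Important Technical Lemmas

### B.1 Proofs of Lemmas A.1–A.3

*Proof of Lemma A.1.* We use induction on $j$. Put $Y=X_{j-1}\cdots X_1$. Summing the induction hypothesis over a basis of vectors $y$ gives $\mathbb E\|Yx\|^2\lesssim(1+v)^{j-1}$. Conditioning on $Y$,
$$\operatorname{Var}(y^\top X_jYx)\lesssim\frac vn\,\mathbb E\|Yx\|^2+\operatorname{Var}\{y^\top(\mathbb EX_j)Yx\}\lesssim\frac{v(1+v)^{j-1}}n .\qquad∎$$

*Proof of Lemma A.2.* Put $N=M_i^\dagger$ and $B=(I-\Pi_c)N$. The range of $B$ has dimension $s$. Let $\chi$ be the characteristic polynomial of $B$ restricted to its range. Then $\chi(B)B=0$, and $t\chi(t)$ is monic of degree $s+1$ with bounded coefficients.

The identity $B^{j+1}U=NB^jU-U(U^\top NB^jU)$ shows by induction that $B^jU=N^jU+\sum_{l<j}N^lUD_{jl}$, with bounded matrices $D_{jl}$. Applying $\chi(B)B=0$ to $U$ therefore gives $N^{s+1}U=\sum_{l=0}^sN^lUD_l$ with bounded $D_l$. Multiply by $M_i^{s+1}$ and use $\Pi_iU=U$. ∎

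*Proof of Lemma A.3.* For networks, fix unit vectors $x,y$. Apart from a diagonal term of size at most $\rho$, the quantity $y^\top(2K\Omega_{i,l}\circ P_i-P_i)x$ is a sum over pairs $\{a,b\}$ of independent centered variables. These have ranges of length at most $2K\rho(|y_ax_b|+|y_bx_a|)$, and the squared lengths sum to $O(\rho^2)$. Hoeffding's inequality and two $1/4$-nets of the sphere bound the spectral norm by $C\rho\sqrt n$, with failure probability $O(e^{-n})$. Take a union bound over $i$ and $l$.

Given the masks, the entries of $Z_{i,l}$ are independent with variances $O(1/(n\Delta))$. This gives (1.3) in the undirected model. Lemma A.1 with two factors gives it in the directed model.

In the Gaussian model, write $\lambda^2(X_{i,l}-M_i)=EP_i^\top+P_iE'^\top+EE'^\top$, where $E$ and $E'$ have independent $\mathcal N(0,K)$ entries. Direct calculation gives $\operatorname{Var}\operatorname{tr}(X_{i,l}B)\lesssim(\lambda^{-2}+p\lambda^{-4})\|B\|_F^2$. Taking $B=xy^\top$ gives (1.3).

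For a fixed $n\times p$ matrix $B$, the matrix $EB^\top$ has the law of $\sqrt K\,G(BB^\top)^{1/2}$, where $G$ is $n\times n$ standard Gaussian. Hence $\mathbb E\|EB^\top\|^2\lesssim n\|B\|^2$. Apply this to each of the three terms, conditioning on $E'$ in the last and using $\mathbb E\|E'\|^2\lesssim p$. The result is $\mathbb E\|X_{i,l}-M_i\|^2\lesssim v$. ∎

### B.2 Degree trimming

We use Theorem 2.1 of Le et al. (2017). Let $\Gamma$ be the adjacency matrix of a graph on $N$ vertices with independent edges, and let $b_0$ be $N$ times the largest edge probability. With probability at least $1-1/N$, the following holds for every set of at most $10N/b_0$ vertices. If the edges at these vertices are deleted, and the resulting graph $\Gamma'$ has maximum degree $b'$, then $\|\Gamma'-\mathbb E\Gamma\|\le C(\sqrt{b_0}+\sqrt{b'})$.

We also use the Chernoff bound $\mathbb P(Y\ge t)\le2^{-t}e^{\mathbb EY}$ for a sum $Y$ of independent Bernoulli variables.

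**Lemma B.1.** *Suppose that the edge probabilities are at most $b/N$, where $1\le b\le N$. Form $\Gamma^\bullet$ by deleting all edges at vertices of degree greater than $2b$. Let $r_a$ be the number of deleted edges at vertex $a$. Then $\mathbb E\|\Gamma^\bullet-\mathbb E\Gamma\|^2\lesssim b$ and $\mathbb Er_a^2\lesssim1$.*

*Proof.* A vertex has degree greater than $2b$ with probability at most $e^{-b/3}$. By Markov's inequality, there are more than $10N/b$ such vertices with probability at most $be^{-b/3}$. Thus the norm is $O(\sqrt b)$ outside an event of probability at most $1/N+be^{-b/3}$. It is always at most $3b$, and the first claim follows.

If $r_a>0$, then $a$ or one of its neighbors has degree greater than $2b$. This has probability $O(be^{-b/3})$. The fourth moment of the degree of $a$ is $O(b^4)$. By Cauchy–Schwarz, $\mathbb Er_a^2\lesssim b^{5/2}e^{-b/6}\lesssim1$. ∎

### B.3 Proof of Lemma A.4

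Suppose that $c\bar\Pi\preceq S\preceq C\bar\Pi$. Since $\operatorname{tr}\bar\Pi=d$, the $(k+1)$th eigenvalue of $S$ is $O(1/k)$. By Weyl's inequality, a unit vector $x\perp W_0$ has $x^\top Sx\le C/k+2\|\hat S-S\|$. Hence $\omega(W_0)\lesssim1/k+\|\hat S-S\|$. It suffices to estimate one such $S$ with the stated mean squared error. We may take the symmetric part of the estimate at the end.

**Gaussian model.** Use $m^{-1}\sum_iZ_{i,K-1}Z_{i,K}^\top$ to estimate $S=m^{-1}\sum_iM_i$. The last calculation in the proof of Lemma A.3, applied to the concatenated $n\times mp$ matrices, gives mean squared error $O(v/m)$.

**Networks.** Put $\Delta_*=\min\{\Delta,1\}/2$ and $D=m\Delta_*^2$, so that $1/D\asymp(1+w)/m$. If $D<1$, take $\hat S=0$ and $S=\bar\Pi$. Assume $D\ge1$.

Retain each edge of $\Omega_{i,K-1}\circ A_i$ and $\Omega_{i,K}\circ A_i$ independently with probability $\Delta_*/\Delta$. Call the resulting matrices $B_i$ and $B_i'$. Their entries have means at most $\Delta_*/n$. Form $\tilde B_i$ from $B_i'$ by setting to zero every column that does not contain exactly one nonzero entry. Put
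$$H=\sum_iB_i\tilde B_i^\top,\qquad \mathcal N_a=\{(i,b):\tilde B_i(a,b)=1\}.$$
The sets $\mathcal N_a$ are disjoint. Therefore, given $B'=(B_i')_i$, the entries of $H$ are independent.

Let $\Lambda$ be diagonal with $\Lambda_{aa}=\mathbf 1\{|\mathcal N_a|\le2m\Delta_*\}$. The count $|\mathcal N_a|$ is a sum of independent Bernoulli variables with mean at most $m\Delta_*$. Hence $\mathbb P(\Lambda_{aa}=0)\le e^{-D/3}$.

Put $H^\circ=\min\{H,1\}\Lambda$, with the minimum taken entrywise. Given $B'$, its entries are independent Bernoulli variables with means at most $2D/n$. View it as a bipartite graph on $2n$ vertices and trim it as in Lemma B.1 with $b=4D$. Call the resulting $n\times n$ matrix $H^\bullet$. We compare $H^\bullet$ with $\mathbb EH$ in four steps.

1. By Lemma B.1, $\mathbb E\|H^\bullet-\mathbb E(H^\circ\mid B')\|^2\lesssim D$.
2. A sum $Y$ of independent Bernoulli variables satisfies $0\le\mathbb EY-\mathbb E\min\{Y,1\}\le(\mathbb EY)^2$. Thus $\|\mathbb E(H^\circ\mid B')-\mathbb E(H\mid B')\Lambda\|\le4D^2/n\lesssim1$.
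3. The matrix $\mathbb E(H\mid B')=\sum_{i,b}(\mathbb EB_ie_b)(\tilde B_ie_b)^\top$ is a sum of $mn$ independent terms. Each has expected squared Frobenius norm at most $\Delta_*^3/n$. Thus $\mathbb E\|\mathbb E(H\mid B')-\mathbb EH\|_F^2\le D$.
4. The entries of $\mathbb EH$ are at most $D/n$. Thus $\mathbb E\|(\mathbb EH)(I-\Lambda)\|_F^2\le D^2e^{-D/3}\lesssim1$.

Together these give $\mathbb E\|H^\bullet-\mathbb EH\|^2\lesssim D$.

To identify the mean, write $\pi_{ab}=\mathbb EB_i'(a,b)$ and $h_{i,b}=\prod_a(1-\pi_{ab})\in[1/2,1]$. Then $\mathbb E\tilde B_i(a,b)=\pi_{ab}h_{i,b}/(1-\pi_{ab})$, and so
$$\|\mathbb E\tilde B_i-(\mathbb EB_i')\operatorname{diag}(h_i)\|\lesssim\Delta_*^2/n .$$
By Lemma A.3, both $\mathbb EB_i$ and $\mathbb EB_i'$ equal $(\Delta_*/2K)\{P_i/\Delta+O(n^{-1/2})\}$ in spectral norm. It follows that
$$\frac{4K^2}{D}\,\mathbb EH=S+O(n^{-1/2}),\qquad S=\frac1{m\Delta^2}\sum_iP_i\operatorname{diag}(h_i)P_i^\top .$$
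Here $\bar\Pi/(2\kappa^2)\preceq S\preceq\bar\Pi$. The estimate $4K^2H^\bullet/D$ has mean squared error $O(1/D+1/n)=O(1/D)$, as required. ∎

### B.4 Proof of Lemma A.5

The estimator is that of Zheng and Tang (2022), with degree trimming. We first construct symmetric estimates $\hat M_i$.

- In the Gaussian model, let $\hat M_i$ be the symmetric part of $X_{i,1}$.
- In the undirected model, let $\Gamma_i$ be $A_i$ without loops and put $\hat M_i=\Gamma_i^\bullet/\Delta$, with $b=\Delta$.
- In the directed model, do the same for the bipartite graph with biadjacency matrix $A_i$, with $b=2\Delta$. In this proof only, replace $M_i$ by $\mathbb E\Gamma_i/\Delta$. The required projection is the upper left block of the projection onto its range, and we take that block at the end.

Write $\hat M_i-M_i=E_i+E_i'$. For networks $E_i=(\Gamma_i-\mathbb E\Gamma_i)/\Delta$, and in the Gaussian model $E_i'=0$. The $E_i$ are independent and centered, and
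$$\mathbb E\|\hat M_i-M_i\|^2\lesssim v,\qquad \mathbb E\|E_iM_i^\dagger\|_F^2\lesssim v,\qquad \mathbb E\|E_i'M_i^\dagger\|\lesssim v. \tag{B.1}$$
In the Gaussian model these bounds follow from Lemma A.3. For networks the first follows from Lemma B.1 and the second by summing variances. For the third, the rows of $M_i^\dagger=M_i(M_i^\dagger)^2$ have norm $O(n^{-1/2})$. Deleted edges therefore contribute at most $C\Delta^{-1}(n^{-1}\sum_ar_a^2)^{1/2}$, and omitted loops contribute $O(1/n)$. Lemma B.1 now gives the third bound.

Let $\hat\Pi_i$ project onto the $\operatorname{rank}(M_i)$ eigenvectors of $\hat M_i$ with eigenvalues of largest modulus. With $E=\hat M_i-M_i$,
$$\hat\Pi_i-\Pi_i=(I-\Pi_i)EM_i^\dagger+M_i^\dagger E(I-\Pi_i)+O(\|E\|^2).$$
For small $\|E\|$ this follows by expanding the resolvent on the circle of radius $\kappa^{-2}/2$ about zero. For all other $E$ it is immediate.

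Averaging and using (B.1) gives $\mathbb E\|m^{-1}\sum_i\hat\Pi_i-\bar\Pi\|\lesssim(v/m)^{1/2}+v\lesssim(v/m)^{1/2}$. The matrix $\bar\Pi$ has an eigengap of at least $\theta$ after its $d_0$th eigenvalue. By Davis–Kahan, the $d_0$ leading eigenvectors of the average have the stated risk. ∎

### B.5 Proof of Lemma A.6

Fix an edge $e$ and condition on all other observations. Let $\xi$ be the product of the spins at its ends, and let $\alpha$ be the conditional probability that $\xi=1$. For $0<\alpha<1$, Bayes' formula gives
$$\frac{\operatorname{Var}\mathbb E(\xi\mid Y_e)}{\operatorname{Var}\xi}=\alpha(1-\alpha)\int\frac{(r_{e,+}-r_{e,-})^2}{\alpha r_{e,+}+(1-\alpha)r_{e,-}}\le\pi_e .$$
The function $\mathbb E(x\mid\xi)$ is affine in $\xi$, and $Y_e$ is independent of $x$ given $\xi$. Hence $\operatorname{Var}\mathbb E(x\mid Y_e)\le\pi_e\operatorname{Var}\mathbb E(x\mid\xi)$. This also holds when $\alpha\in\{0,1\}$.

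Thus $\mathbb E[\mathbb E(x\mid Y)^2]$ does not decrease if $Y_e$ is replaced by an observation that reveals $\xi$ with probability $\pi_e$ and otherwise reveals nothing. Make this replacement at each edge in turn. If the revealed cluster of $x$ contains no frozen spin, then flipping the whole cluster preserves the observations. The conditional mean of $x$ is then zero. ∎

### B.6 Proof of Lemma A.7

**A polynomial criterion.** Let $e_{s+1}(B)$ be the $(s+1)$th elementary symmetric function of the eigenvalues of $B$. For $V\in\mathcal O_{n\times d_0}$ put $R=I-VV^\top$ and
$$\mathcal F(V)=\frac1m\sum_ie_{s+1}(RM_iR).$$
The matrix $R\Pi_iR$ has rank at most $d$ and eigenvalues in $[0,1]$. At least $s$ of them equal one, and the trace is $s+\|(I-\Pi_i)V\|_F^2$. Therefore $e_{s+1}(R\Pi_iR)\asymp\|(I-\Pi_i)V\|_F^2$. Since $\Pi_i\preceq M_i\preceq\kappa^2\Pi_i$, equation (A.1) gives $\mathcal F(V)\asymp\ell(V)^2$.

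Expand $e_{s+1}$ by Newton's identities. Up to an additive term that does not depend on $V$, the function $\mathcal F$ is a fixed linear combination of forms
$$\frac1m\sum_i\prod_a\operatorname{tr}(M_i^{j_a})\prod_bx_b^\top M_i^{l_b}y_b. \tag{B.2}$$
Here $x_b,y_b$ are columns of $V$, the exponents are positive and sum to $s+1$, and the second product is nonempty. Define $\hat{\mathcal F}$ by replacing the $s+1$ occurrences of $M_i$ in each form with $X_{i,1},\dots,X_{i,s+1}$. Let $\hat V$ minimize $\hat{\mathcal F}$ subject to $\operatorname{col}(V)\subseteq\operatorname{col}(W)$.

Let $\Xi$ be the largest error in any of the forms (B.2), over all unit vectors $x_b,y_b\in\operatorname{col}(W)$. By multilinearity, $\hat{\mathcal F}-\mathcal F$ is $O(\Xi)$-Lipschitz on the feasible set. Comparing $\hat V$ with a suitable rotation of $V_W$ gives
$$\ell(\hat V)^2\lesssim\delta(W)^2+\Xi\{\ell(\hat V)+\delta(W)\}.$$
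Thus $\ell(\hat V)\lesssim\delta(W)+\Xi$, and it remains to bound $\mathbb E\Xi$.

**Error from the traces.** By Lemma A.3, $\mathbb E\|X_{i,l}\|^2\lesssim1+v$. Telescope a trace of $j$ independent factors, and apply the variance bound of Lemma A.3 with $\|B\|_F^2\le n\|B\|^2$. This shows that the trace has variance $O(v(1+v)^{j-1})$. Its mean is bounded.

Let $\tau_i$ be the product of the estimated traces in (B.2), and let $j\le s$ be its total degree. By independence, $\operatorname{Var}\tau_i\lesssim v(1+v)^{s-1}$ and $\mathbb E\tau_i^2\lesssim(1+v)^j$. One part of the error in (B.2) is
$$\frac1m\sum_i(\tau_i-\mathbb E\tau_i)\prod_bx_b^\top M_i^{l_b}y_b .$$
Its supremum is at most the Hilbert–Schmidt norm of the associated tensor. Since $\|M_i\|_F\lesssim1$, that norm has mean $O(\phi(1+v)^{-1/2})$.

**Error from the other factors.** In the remaining part, replace the matrices $Z_{i,l}$ outside the traces by their means, one at a time and in order. Each resulting difference has the form $(m\lambda)^{-1}\sum_i\alpha_i^\top E_i\beta_i$. The $E_i$ have independent $\mathcal N(0,K)$ entries and are independent of the $\alpha_i,\beta_i$.

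Uniformly over the unit vectors, $\|\alpha_i\|\|\beta_i\|\le\Lambda_i$. Here $\Lambda_i$ is a product of independent factors: $|\tau_i|$, the norm of one $Z_{i,l}$ or of its mean, and $s-j$ norms of matrices $X_{i,l}$ or $M_i$. Since $\mathbb E\|Z_{i,l}\|^2\lesssim1+p/\lambda^2=v\lambda^2/n$, we have
$$\mathbb E\Lambda_i^2\lesssim\frac{\lambda^2v(1+v)^s}{n}.$$
Conditionally on the other factors, each difference is a centered Gaussian multilinear form with variance at most $K(m\lambda)^{-2}\sum_i\Lambda_i^2$. Its supremum is at most twice its maximum over a product of nets with $e^{Ck}$ points. The Gaussian maximal inequality bounds the expected supremum by
$$C\Bigl\{\frac{k}{m^2\lambda^2}\sum_i\mathbb E\Lambda_i^2\Bigr\}^{1/2}\lesssim\phi\,(k/n)^{1/2}.$$
Adding the two parts proves the lemma. ∎
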